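\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Simple Piecewise Geodesic Interpolation with a Bounded Number of Points and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boedihardjo and Geng proved that a simple or Jordan curve has simple piecewise geodesic interpolations through any finitely many prescribed points. We show that the number of interpolation points can be bounded independently of the curve, and we find its exact exponential growth rate. For a planar Jordan curve with $k$ prescribed points, $3(k+1)2^{k}$ points always suffice and $2^{k-9}$ may be necessary. Upper bounds with the same base $2$ hold in all normed spaces. They also hold on all Riemannian surfaces and all manifolds of constant curvature, when the arcs between the prescribed points are small. We apply these results to interpolations of a given mesh size and to approximation in $p$-variation.\\
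\\
\textbf{Keywords} Piecewise Geodesic Interpolation $\cdot$ Jordan Curves $\cdot$ Inscribed Polygons $\cdot$ Uniform Bounds $\cdot$ $p$-Variation\\
\textbf{Mathematics Subject Classification (2020)} 41A05 $\cdot$ 53C22 $\cdot$ 52C45
\end{abstract}

\section{Introduction}

Many statements about a Jordan curve are proved by passing to a simple polygon close to it, as in Tverberg's proof of the Jordan curve theorem \cite{Tv}. It is often important that the polygon be an interpolation, so that its vertices lie on the curve and are visited at the right times. Simple interpolations were obtained by Kanovei and Reeken \cite{KR} for planar Jordan curves and by Werness \cite{We} for non-closed simple curves. Boedihardjo and Geng \cite[Theorem 2.2]{BG} proved that on a Riemannian manifold they can be taken arbitrarily fine and through finitely many prescribed points. Their theorem gives Green's formula for non-rectifiable curves, and it was recently used for the rectangular peg problem \cite{LP}.

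The construction in \cite{BG} advances in steps governed by the modulus of continuity of the inverse of the curve. The number of points it uses therefore has no bound in terms of the mesh size and the number of prescribed points. Here we prove that such a bound exists, without any regularity assumption. Let $N(k)$ be the least number such that every planar Jordan curve with $k\geqslant3$ prescribed points has a simple interpolation through these points with at most $N(k)$ vertices. We show that
\begin{equation}\label{eq:main}
2^{k-9}\leqslant N(k)\leqslant3(k+1)2^{k}.
\end{equation}
In particular $N(k)^{1/k}\to2$. As far as we know, even the finiteness of $N(k)$ is new. We also prove upper bounds of the form $2^{k}$ times a polynomial on every Riemannian surface, on manifolds of constant curvature of any dimension, and in normed spaces. The last case includes infinite dimensions, where an extension of the existence theorem was suggested in \cite[Remark 2.2]{BG}. We do not obtain a uniform bound for arbitrary metrics in dimension three or more.

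Two ideas come from the theory of string graphs. The upper bound uses the parity and reflection argument of Schaefer and \v{S}tefankovi\v{c} \cite{SS}, which Erickson and Nayyeri \cite{EN} applied to shortest non-crossing walks. We show that it can be carried out for an arbitrary continuous curve in such a way that all vertices stay on the curve, in their original order. The lower bound uses the device of Kratochv\'{\i}l and Matou\v{s}ek \cite{KM}, in which each arc is forced to run round the preceding one (see \cite{EKL,EN} for related examples). With disjoint arcs, each doubling costs two endpoints. To reach the base $2$, we give a scheme for joining the arcs end to end in which each doubling costs only one point.

We give two applications. First, for planar Jordan curves, the number of points needed for a simple interpolation of mesh size less than $\varepsilon$ is $2^{1/\varepsilon+O(\log(1/\varepsilon))}$ in the worst case, even when no points are prescribed. Secondly, the approximation in variation norm which underlies the applications in \cite{BG} can be achieved with a number of points that depends on the curve only through its $p$-variation.

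All curves in this paper are continuous, and all ambient spaces have dimension at least two and no boundary.

\section{Simple Piecewise Geodesic Interpolation with a Bounded Number of Points}

Let $M$ be a Riemannian manifold or a real normed space. In a normed space, geodesics are understood to be straight segments. Let $\gamma:[0,1]\to M$ be a non-closed simple curve or a Jordan curve. For a partition $\cP$ of $[0,1]$ we write $\#\cP$ for its number of subintervals, $\|\cP\|$ for its mesh size, and $\gamma^{\cP}$ for the piecewise minimizing geodesic interpolation of $\gamma$ over $\cP$. We call $\cP$ \emph{simple for $\gamma$} if these geodesics are unique and $\gamma^{\cP}$ is again a non-closed simple curve or a Jordan curve, respectively.

We use three elementary facts. Two pairs of points on a circle are said to \emph{alternate} if the four points are distinct and each pair separates the other.

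\begin{enumerate}
\item[(D1)] Let two arcs in $\R^{2}$ with disjoint interiors have their ends on the boundary of a closed topological disc. If their interiors both lie inside the disc, or both lie outside it, then their pairs of ends do not alternate. Conversely, distinct pairs on a round circle which do not alternate span chords with disjoint interiors.

\item[(D2)] Let $e_{0}$ be the vertical diameter of the unit disc. Any finite sequence of distinct interior points of $e_{0}$ can be carried to any other such sequence, with the same order along $e_{0}$, by a homeomorphism of the disc which preserves $e_{0}$ and fixes the boundary pointwise.

\item[(D3)] A \emph{geodesic triangle} on a Riemannian surface is a closed disc in a strongly convex normal ball, bounded by the geodesics between three non-collinear points. It is convex. The geodesic between two of its boundary points which are not on a common edge runs through its interior. Two distinct geodesics of this kind cross at any common interior point and meet at most once, so their interiors are disjoint unless their ends alternate.
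\end{enumerate}

Our first main result concerns surfaces.

\begin{thm}\label{thm:surface}
Let $K$ be a compact subset of a Riemannian surface $M$. There are constants $\delta>0$ and $C_{K}$ with the following property. Let $\gamma$ be a non-closed simple curve or a Jordan curve in $K$, and let $\cQ$ be a partition of $[0,1]$ into $k\geqslant3$ intervals whose images have diameter less than $\delta$. Then $\cQ$ has a refinement $\cP$ which is simple for $\gamma$ and satisfies
\[
\#\cP\leqslant(3k+C_{K})2^{k}.
\]
If $M=\R^{2}$, no condition on the diameters is needed, and one can take $C_{K}=3$.
\end{thm}

The interpolation points will be chosen on the edges of a triangulation. Since the construction is needed again in higher dimensions, we set it up for several arcs at once.

Let $\Sigma$ be a Riemannian surface, not necessarily connected. Let $\cT$ be a finite simplicial triangulation of a compact set $|\cT|\subset\Sigma$ by geodesic triangles, and let $\cT^{1}$ be the union of its edges. Let $\Gamma$ be a circle or a finite disjoint union of compact intervals. It is divided into $m$ closed intervals, called \emph{pieces}, with $m\geqslant3$ in the case of a circle. Let $\gamma$ be a continuous injection of $\Gamma$ into the interior of $|\cT|$ which maps the ends of the pieces to vertices. We assume the following local planarity condition.

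\begin{enumerate}
\item[(P)] For each edge $e$ there is an open subset of $\Sigma$, homeomorphic to $\R^{2}$, which contains every triangle that meets $\gamma(I)$ for some piece $I$ with $\gamma(I)\cap e\neq\emptyset$.
\end{enumerate}

\begin{prop}\label{prop:core}
Suppose that $\gamma(\Gamma)$ contains $V$ vertices and meets $E$ edges of $\cT$. Then there is a set $F\subset\Gamma$ of at most $V+E(2^{m}-1)$ points, containing the ends of the pieces, such that

(1) consecutive points of $F$ are mapped into a common triangle, and the piecewise geodesic interpolation $\gamma^{F}$ is injective;

(2) $\gamma^{F}$ meets $\cT^{1}$ only in $\gamma(F)$ and in edges having both ends in $\gamma(F)$.
\end{prop}

We first allow the interpolating arcs to be curved. A \emph{drawing} is a continuous injection $\eta:\Gamma\to|\cT|$ such that the set $F(\eta)=\eta^{-1}(\cT^{1})$ is finite, contains the ends of the pieces, and satisfies
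\begin{equation}\label{eq:agree}
\eta_{t}=\gamma_{t}\qquad\text{for all }t\in F(\eta).
\end{equation}
The arcs of $\eta$ between consecutive points of $F(\eta)$ are its \emph{links}. Each link runs through the interior of one triangle. By (D1), the ends of two links in the same triangle do not alternate.

Conversely, take a finite subset of $\gamma^{-1}(\cT^{1})$ containing the ends of the pieces. Assign to each pair of consecutive points a triangle containing both images, so that no two pairs alternate in the same triangle. Identifying each triangle with a round disc and joining the pairs by chords then produces a drawing. We say that a drawing of this kind is in \emph{normal form}. Every drawing can be put in normal form without changing $F(\eta)$.

Proposition \ref{prop:core} rests on two lemmas. The first deals with the fact that $\gamma$ may meet $\cT^{1}$ infinitely often.

\begin{lem}\label{lem:exist}
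A drawing exists.
\end{lem}

\begin{proof}
We first modify $\gamma$ near the vertices. For each vertex $v=\gamma_{t}$ choose a closed interval $J_{v}$ which is a neighborhood of $t$ in $\Gamma$, these intervals being disjoint. Then choose small disjoint closed balls $B_{v}\subset|\cT|$ about these vertices, such that $B_{v}$ meets $\cT^{1}$ only in radii and $\gamma^{-1}(B_{v})$ lies in the relative interior of $J_{v}$. Let $u$ and $w$ be the first and last times in $J_{v}$ at which $\gamma$ is in $B_{v}$. Replace $\gamma|_{[u,w]}$ by a simple arc in $B_{v}$ which agrees with $\gamma$ at the times $u,t,w$ and misses $\cT^{1}$ at all other times. One can use radii, bent slightly if they lie on edges.

The resulting map $\eta$ is injective and agrees with $\gamma$ whenever it is on $\cT^{1}$. It meets the interior of each edge in a compact set, because the times at which it visits vertices are isolated in $\eta^{-1}(\cT^{1})$.

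For each edge $e$ on which this compact set is nonempty, choose a closed segment $e_{0}$ in the interior of $e$ which contains the set in its own interior. Choose disjoint thin closed discs $D_{e}\subset|\cT|$ with $D_{e}\cap\cT^{1}=e_{0}$, each identified with the unit disc so that $e_{0}$ is the vertical diameter. The components of $\eta^{-1}(\operatorname{int}D_{e})$ give cross-cuts of $D_{e}$ with disjoint interiors. By compactness only finitely many of them meet $e_{0}$.

On each cross-cut which joins the left half of $\partial D_{e}$ to the right half, select its highest point on $e_{0}$. If one such cross-cut separates another from the top of $e_{0}$, then we meet it first on descending $e_{0}$. Which of the two separates the other depends only on their ends. Hence the selected points occur in the order in which the corresponding chords cross $e_{0}$.

Now replace every cross-cut by the chord with the same ends. The new map is injective by (D1). It is continuous, since if there are infinitely many cross-cuts, their diameters tend to zero. Chords with both ends on the same half of $\partial D_{e}$ miss $e_{0}$. By (D2) we may move all the chords so that each of the others meets $e_{0}$ just at its selected point, and we parametrize it to pass through that point at the original time. After this is done for every edge, we have a drawing.
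\end{proof}

Part (3) of the next lemma adapts the argument of Schaefer and \v{S}tefankovi\v{c} \cite{SS}. The additional requirement is that \eqref{eq:agree} be preserved.

\begin{lem}\label{lem:min}
Let $\eta$ be a drawing for which $F=F(\eta)$ has the fewest points, and let $e$ be an edge. Then

(1) the two links at a point of $\gamma(F)$ interior to $e$ lie in different triangles;

(2) a link with both ends on $e$ joins the two vertices of $e$;

(3) the interior of $e$ contains fewer than $2^{m}$ points of $\gamma(F)$.
\end{lem}

\begin{proof}
(1) Suppose that the links $ap$ and $pb$ lie in the same triangle $T$, with $p$ interior to $e$. Let $cd$ be another link in $T$, so that $p\notin\{c,d\}$. If $\{a,b\}$ alternated with $\{c,d\}$, then so would $\{a,p\}$ or $\{p,b\}$. Hence we may delete $p$ and use the single link $ab$ in $T$. This contradicts minimality.

(2) Otherwise, choose a link $pq$ with $p,q\in e$ and $p$ interior to $e$, for which $p$ and $q$ are as close as possible. Let $T$ be its triangle. A point of $\gamma(F)$ strictly between $p$ and $q$ would have a link in $T$ by (1). That link cannot alternate with $pq$, so its other end would lie on the segment from $p$ to $q$, contrary to our choice. Thus there is no such point, and $pq$ can be reassigned to the other triangle on $e$ without creating an alternation. The new drawing is also minimal, and it violates (1) at $p$.

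(3) Suppose that the interior of $e$ contains the points $p_{1},\ldots,p_{n}$ of $\gamma(F)$, in this order, with $n\geqslant2^{m}$. Each belongs to exactly one piece. For $0\leqslant i\leqslant n$, record for every piece the parity of the number of its points among $p_{1},\ldots,p_{i}$. Two of these $n+1$ records coincide. So there is a nonempty block $W$ of consecutive points to which every piece contributes an even number.

Within each piece, list the times at which $W$ is visited, and pair the first with the second, the third with the fourth, and so on. The pairs $s<t$ bound disjoint intervals, which contain no end of a piece and no other visit to $W$.

Put $\eta$ in normal form. Let $e_{0}$ be a closed segment in the interior of $e$ which contains $W$ in its interior and contains no other point of $\gamma(F)$. In the round model of each of the two triangles on $e$, cut off the circular segment bounded by $e_{0}$ and its chord. The union of these two regions is a closed disc $R$. By (1) and (2), $\eta(\Gamma)\cap R$ consists of disjoint cross-cuts, one through each point of $W$, and each crosses $e_{0}$ once. Identify $R$ with the unit disc so that $e_{0}$ is the vertical diameter and these cross-cuts are horizontal.

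For a pair $s<t$, let $[s^{-},s^{+}]$ and $[t^{-},t^{+}]$ be the time intervals of the cross-cuts through $\gamma_{s}$ and $\gamma_{t}$. The arcs $\eta|_{[s^{+},t^{-}]}$ of the different pairs are disjoint, and they lie outside $R$ apart from their ends. For each piece $I$, the arc $\eta(I)$ lies in triangles which meet $\gamma(I)$. Hence these arcs and $R$ all lie in the open set given by (P). By (D1), the pairs $\{\eta_{s^{+}},\eta_{t^{-}}\}$ do not alternate on $\partial R$. Reflection in $e_{0}$ carries them to the pairs $\{\eta_{s^{-}},\eta_{t^{+}}\}$, so the latter do not alternate either.

Replace each $\eta|_{[s^{-},t^{+}]}$ by the chord of $R$ with the same ends. These chords are disjoint, and no other part of the curve enters the interior of $R$. Those which cross $e_{0}$ do so in the order of the heights of their left ends. By (D2) we may move the chords so that each of these crosses $e_{0}$ at the height of its left end. That crossing point is $\gamma_{s}$ or $\gamma_{t}$, and we parametrize the new arc to pass through it at the time $s$ or $t$, accordingly. We obtain a drawing in which at least one point of each pair has been removed from $F$. This contradicts minimality.
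\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
By Lemma \ref{lem:exist} there is a drawing with the fewest points. Its set $F$ has the required size by Lemma \ref{lem:min}(3). Replace each link by the geodesic with the same ends.

By (D3), the links whose ends are not on a common edge become geodesics with disjoint interiors which miss $\cT^{1}$. By Lemma \ref{lem:min}(2), any other link becomes a whole edge $e$ of its triangle $T$. No second link has the same ends. Moreover, no point of $\gamma(F)$ is interior to $e$. Indeed, by Lemma \ref{lem:min}(1) and (2), such a point would have a link in $T$ ending outside $e$, and this link would alternate with the ends of $e$. Both assertions follow.
\end{proof}

To deduce Theorem \ref{thm:surface}, we fix a triangulation near $K$ and insert the prescribed points as new vertices.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
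Choose $\delta$ so that $B(x,3\delta)$ is a strongly convex normal ball for every $x\in K$. Cover $K$ by the interiors of finitely many geodesic triangles of diameter less than $\delta$, each meeting $K$. Their sides cut their union into finitely many polygonal regions, each contained in one of the triangles. Cut each region into convex polygons along the geodesics which extend its sides. Then join an interior point of each convex polygon to all the vertices on its boundary. This gives a triangulation $\cT_{0}$ of a neighborhood of $K$ by geodesic triangles of diameter less than $\delta$. Let it have $V_{0}$ vertices and $E_{0}$ edges.

Insert the points $\gamma_{t}$, $t\in\cQ$, one at a time, joining each new point to the vertices of the one or two triangles which contain it. Each insertion increases the number of edges by at most three. Take the intervals of $\cQ$ as pieces, identifying $0$ and $1$ if $\gamma$ is closed. Condition (P) holds, because the triangles in question lie within distance $3\delta$ of a point of $\gamma$ on $e$. Proposition \ref{prop:core} gives a simple refinement with
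\[
\#\cP\leqslant V_{0}+k+1+\bigl(E_{0}+3(k+1)\bigr)(2^{k}-1)\leqslant(3k+3+V_{0}+E_{0})2^{k}.
\]

If $M=\R^{2}$, let $\cT_{0}$ be a single triangle containing $\gamma$ in its interior. Then (P) is automatic. The vertices and edges of $\cT_{0}$ miss $\gamma$, so the terms $V_{0}$ and $E_{0}$ do not appear.
\end{proof}

Our second main result shows that the base $2$ persists in higher dimensions.

\begin{thm}\label{thm:higher}
There is an absolute constant $C$ for which the following holds. Let $\gamma$ be a non-closed simple curve or a Jordan curve in $M$, and let $\cQ$ be a partition of $[0,1]$ into $k\geqslant3$ intervals. Assume that either

(a) $M$ is a normed space, or

(b) $M$ has constant sectional curvature, $\gamma$ lies in a compact set $K$, and the images of the intervals of $\cQ$ have diameter less than a suitable $\delta>0$ depending only on $M$ and $K$.

Then $\cQ$ has a refinement $\cP$ which is simple for $\gamma$ and satisfies $\#\cP\leqslant Ck^{4}2^{k}$.
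\end{thm}

The reduction to surfaces depends on the following lemma, which says that finitely many lines can obstruct all chords only in a degenerate situation. A \emph{flat} is a finite-dimensional affine subspace, and $\aff$ denotes the affine hull.

\begin{lem}\label{lem:block}
Let $X$ and $Y$ be disjoint simple arcs in a normed space, with $Y$ not contained in a line. Let $\cL$ be a finite family of lines such that every open segment $(x,y)$ with $x\in X$, $y\in Y$ meets a line of $\cL$. Then $X$ is contained in a plane.
\end{lem}

\begin{proof}
If $(x,y)$ meets $L$, then
\begin{equation}\label{eq:aff}
\aff(x,L)=\aff(y,L),
\end{equation}
and this flat has dimension at most two. Fixing $x$, we see that $Y$ is covered by finitely many flats of dimension at most two. Whenever the part of $Y$ in one of these flats is covered by finitely many proper subflats, replace the flat by those subflats. This process terminates. Since $Y$ has no isolated points, we may then discard the flats of dimension zero. Thus $Y$ is covered by finitely many lines and planes $G$, for each of which $Y\cap G$ is not covered by finitely many proper subflats of $G$.

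Fix such a $G$, and let $x\in X$. The sets $\{y\in Y\cap G:(x,y)\cap L\neq\emptyset\}$, $L\in\cL$, cover $Y\cap G$, so one of them has affine hull $G$. For the corresponding $L$, \eqref{eq:aff} gives $\aff(x,L)=\aff(G,L)$. Therefore $X$ is covered by finitely many flats of dimension at most two which contain $G$. If some $G$ is a plane, we are done.

Otherwise $Y$ is covered by finitely many lines. As $Y$ is connected and is not contained in one line, two of them, $G$ and $G'$, meet at a point $q\in Y$. Let $\Pi$ be the plane they span. Intersecting the two covers of $X$ obtained from $G$ and $G'$, we find that $X$ is covered by $\Pi$ and finitely many lines through $q$ which are not contained in $\Pi$. These sets meet one another only at $q$. Since $X$ is connected and $q\notin X$, it lies in one of them.
\end{proof}

The plan is to keep, on each interval of $\cQ$, only a planar initial part and a straight final part of the curve. The planar parts are treated together by Proposition \ref{prop:core}. The part in between is replaced by a single chord, which Lemma \ref{lem:block} allows us to choose disjoint from everything else. There is just one planar part for each interval, and this is why the exponent remains $k$.

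\begin{proof}[Proof of Theorem \ref{thm:higher}]
In case (b), choose $\delta$ so that for every $x\in K$ the ball $B(x,100\delta)$ is strongly convex and has a $2$-bi-Lipschitz chart onto a Euclidean ball which takes geodesics to straight lines. Such charts are given by central projection in the model spaces. When we work on an interval $[a,b]$ of $\cQ$, lines and planes refer to the chart at $\gamma_{a}$. They are totally geodesic. If $\gamma$ is closed, we identify $0$ and $1$.

\emph{Step 1: the prescribed points.} We begin as in \cite{BG}. Take small disjoint closed balls about the points $\gamma_{a}$, $a\in\cQ$, each visited only at times close to $a$. Between the first entry into such a ball and the last exit from it, replace $\gamma$ by the two radii, passing through the center at the time $a$. At an end of a non-closed curve there is only one radius. The new curve is still injective. Each interval $[a,b]$ of $\cQ$ now contains times $a<a'<b'<b$ such that the new curve is geodesic on $[a,a']$ and on $[b',b]$, and equals $\gamma$ on $[a',b']$.

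\emph{Step 2: the choice of chords.} Call a pair $(u,v)$ with $a'\leqslant u<v\leqslant b'$ \emph{free} if, for every finite family of lines, there are pairs $(u_{1},v_{1})\in[a',b']^{2}$ arbitrarily close to it for which the open segment $(\gamma_{u_{1}},\gamma_{v_{1}})$ misses all the lines.

Let $s\in[a',b']$ be the largest time such that $\gamma([a',s])$ lies in a plane. Let $t\in[a',b']$ be the smallest time such that $\gamma([t,b'])$ lies in a line. If $s\geqslant t$, put $u=v=t$.

If $s<t$, we claim that $[a',s]\times[t,b']$ contains a free pair. If not, compactness gives $h>0$ and a finite family of lines meeting all open segments between the disjoint arcs $X=\gamma([a',s+h])$ and $Y=\gamma([t-h,b'])$. But $X$ is not in a plane and $Y$ is not in a line, which contradicts Lemma \ref{lem:block}. Choose such a free pair $(u,v)$, and call the open interval from $u$ to $v$ a \emph{gap}.

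In both cases $\gamma([a',u])$ is planar and $\gamma([v,b'])$ is straight; either may be a single point. Outside the gaps, the curve of Step 1 thus consists of at most $3k$ straight segments and $m\leqslant k$ pairwise disjoint nondegenerate planar arcs $\alpha_{1},\ldots,\alpha_{m}$.

\emph{Step 3: the planar arcs.} Choose a totally geodesic triangle $\Delta_{i}$ containing $\alpha_{i}$ in its relative interior. In case (b) we take it of diameter less than $14\delta$, using an equilateral triangle of inradius $2\delta$ in the chart.

Let $\Sigma$ be the set of pairs consisting of a point of $M$ and a tangent two-plane at that point. Each totally geodesic disc lifts to $\Sigma$ by means of its tangent planes. We make $\Sigma$ a disconnected Riemannian surface by taking the lifts of open discs as isometric charts. In case (a), $\Sigma$ is simply the disjoint union of all affine planes, each given some Euclidean metric. Only finitely many components will be used. Let $\widetilde{\Delta}_{i}$ be the lift of $\Delta_{i}$, let $\widetilde{\alpha}_{i}\subset\widetilde{\Delta}_{i}$ be the lift of $\alpha_{i}$, and put $A=\bigcup_{i}\widetilde{\alpha}_{i}$. The projection $\pi:\Sigma\to M$ is injective on $A$.

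In each $\widetilde{\Delta}_{i}$, mark the lifts of the following sets:
\begin{itemize}
\item the sides of $\Delta_{i}$ and the ends of $\alpha_{i}$;
\item the intersections of $\Delta_{i}$ with the straight segments of Step 2;
\item the intersections $\Delta_{i}\cap\Delta_{j}$ for which the two triangles are not coplanar.
\end{itemize}
In all, we have marked $O(k^{2})$ points and geodesic segments, any two of which meet in a connected set. They cut $\bigcup_{i}\widetilde{\Delta}_{i}$ into polygonal regions with $O(k^{4})$ vertices and sides in total. Each region lies in one $\widetilde{\Delta}_{i}$, so it can be triangulated in a plane chart without new vertices. Now subdivide barycentrically, placing the new vertex of each edge outside $A$ unless the edge is contained in $A$. We get a triangulation $\cT$ with $O(k^{4})$ vertices and edges, in which the marked sets are subcomplexes. Every marked edge is contained in $A$ or has an end outside $A$.

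Apply Proposition \ref{prop:core} with the arcs $\widetilde{\alpha}_{i}$ as pieces. Condition (P) is automatic in case (a). In case (b) the relevant triangles lie in a ball of $\Sigma$ of radius $30\delta$ about a point of $A$, which is the lift of a disc. We obtain disjoint simple interpolations of the $\widetilde{\alpha}_{i}$ with $O(k^{4}2^{k})$ points in total. By convexity, the $i$th of them lies in $\widetilde{\Delta}_{i}$. By Proposition \ref{prop:core}(2) and the choice of the subdivision, they meet the marked sets only at points of $A$.

Suppose that two distinct points of these interpolations have the same image under $\pi$. Their tangent planes differ, so both points are marked. Hence both lie in $A$, which is impossible. Next suppose that a point of one of the interpolations projects onto one of the straight segments. It is marked, so it lies in $A$. Its image is therefore an end which that segment shares with an adjacent planar arc. It follows that the projected interpolations and the straight segments together form an injective piecewise geodesic interpolation of $\gamma$ on the complement of the gaps.

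\emph{Step 4: the gaps.} We fill the gaps one at a time. Let $(u,v)\subset[a,b]$ be a gap. The times $u$ and $v$ do not belong to $\cQ$, and each of $\gamma_{u},\gamma_{v}$ is an end of exactly one edge of the interpolation constructed so far. Injectivity of a piecewise geodesic map is preserved under small movements of its vertices. So it is preserved if we replace $u,v$ by sufficiently close times $u_{1},v_{1}$.

Since $(u,v)$ is free, we can choose these times so that the open segment $\sigma=(\gamma_{u_{1}},\gamma_{v_{1}})$ misses the lines containing the edges as they were before this replacement. In case (b) we need only consider the edges meeting $B(\gamma_{a},\delta)$, which all lie in the chart. Then $\sigma$ misses every unchanged edge, and it misses the fixed ends of the two changed edges.

Each changed edge shares an end with $\sigma$. If they met anywhere else, one of the two closed segments would contain the other. Then either the fixed end of the edge would lie in $\sigma$, which we have excluded, or the far end of $\sigma$ would lie on the edge, contrary to injectivity. Thus $\sigma$ can be added as a new edge, with no increase in the number of points. When all gaps are filled we have the required partition.
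\end{proof}

Our third main result shows that the base $2$ cannot be lowered.

\begin{thm}\label{thm:lower}
For every $k\geqslant3$ there is a Jordan curve in $\R^{2}$ with $k$ disjoint nondegenerate closed subarcs, such that every simple piecewise linear interpolation with a vertex on each of these subarcs has at least $2^{k-9}$ edges.
\end{thm}

For $k\leqslant12$ we have $k\geqslant2^{k-9}$, and there is nothing to prove. So let $k\geqslant13$ and $n=k-6$. The proof depends on a topological lemma about the following scheme for joining $k$ points.

Let $z_{0},z_{2},z_{3},\ldots,z_{k}$ be $k$ nonzero points of the plane (the index $1$ is not used). Assume that their arguments are distinct and occur in the counterclockwise order
\[
z_{k-1},\ z_{k-2},\ \ldots,\ z_{3},\ z_{2},\ z_{k},\ z_{0}.
\]
For each of these points $z$, let $\rho_{z}=\{\lambda z:\lambda\geqslant1\}$. We consider simple polygonal paths with one end called the \emph{root} and the other the \emph{tip}. Initially there are $k$ paths $H_{i}=\{z_{i}\}$, each being its own root and tip. At step $j$, for $1\leqslant j\leqslant n$, we join the tips of $H_{2j+1}$ and $H_{2j-2}$ by a simple polygonal arc $\beta_{j}$. These two paths are replaced by
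\[
H_{k+j}=H_{2j+1}\cup\beta_{j}\cup H_{2j-2},
\]
whose root is that of $H_{2j+1}$. By induction, for $1\leqslant j\leqslant n+1$ the paths present after $j-1$ steps are, in the counterclockwise order of their roots,
\begin{equation}\label{eq:order}
H_{2j+1},\ H_{2j},\ H_{k+j-1},\ H_{2j-2},\ H_{k+j-2},\ H_{k+j-3},\ \ldots,\ H_{2j+2}.
\end{equation}
In particular every step makes sense. We call the arcs \emph{admissible} if each $\beta_{j}$, apart from its two ends, misses all the points $z_{i}$, all the earlier arcs, and the rays $\rho_{z}$ of all the points $z$ which are roots just before step $j$.

In \eqref{eq:order} the newest path $H_{k+j-1}$ stands between the two paths to be joined. Thus $\beta_{j}$ has to go round it. The other paths involved are much older, and the lemma shows that they have little effect on the resulting doubling.

\begin{lem}\label{lem:double}
If $\beta_{1},\ldots,\beta_{n}$ are admissible, then $H_{k+n}$ has at least $2^{k-9}$ edges.
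\end{lem}

\begin{proof}
Let $D$ be a closed disc about the origin containing all the points and arcs in its interior. Call $\rho_{z}\cap\partial D$ the \emph{foot} of $z$. Consider the free group with one generator $x_{z}$ for each of the $k$ points. A path in $D$ which avoids these points, and has its ends off the rays, determines an element of this group: we write $x_{z}$ or $x_{z}^{-1}$ at each counterclockwise or clockwise crossing of $\rho_{z}$. This element is invariant under homotopies in the punctured disc with fixed ends.

For a path $H$ with root $z$, put $\widehat{H}=H\cup(\rho_{z}\cap D)$. By admissibility, at every stage these sets are disjoint simple arcs, each meeting $\partial D$ at one end only. Together they contain all $k$ points, and their complement in $D$ is simply connected. Let $w(H)$ be the element obtained by leaving $\partial D$ just before the foot of $z$, running round $\widehat{H}$ along the boundary of a thin neighborhood, and returning just after the foot.

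At a given stage, attach the factor $w(H)$ to the foot of the root of each path $H$, and the factor $x_{z}$ to the foot of each point $z$ which is not a root. The loop which follows $\partial D$ and makes a detour round every $\widehat{H}$ lies in the simply connected complement. Hence, at every stage, the product of the $k$ factors in counterclockwise order is $1$.

Consider step $j$, and let $r$ be the root of $H_{2j-2}$. Just before and just after the step, this relation reads
\begin{equation}\label{eq:rel}
w(H_{2j+1})\,g\,w(H_{2j-2})\,g'=1,\qquad w(H_{k+j})\,g\,x_{r}\,g'=1,
\end{equation}
with the same elements $g$ and $g'$. The letter $x_{r}$ does not occur in $g$ or $g'$, since the other paths miss $\rho_{r}$.

Let $\|\cdot\|$ count the letters $x_{z_{0}}^{\pm1}$ in the reduced word of a group element. This count is subadditive and invariant under inversion. Put $L_{i}=\|w(H_{i})\|$. We have $w(H_{i})=1$ for $i\leqslant k$, and \eqref{eq:rel} gives $w(H_{k+1})=x_{z_{0}}^{-1}$. For $j\geqslant2$ we have $r\neq z_{0}$. Since nothing cancels across the single letter $x_{r}$, \eqref{eq:rel} gives
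\begin{equation}\label{eq:len}
L_{k+j}=\|g\|+\|g'\|\geqslant2\|g\|-L_{2j+1}-L_{2j-2}.
\end{equation}

We first bound the $L_{i}$ from above. Let $S_{j}$ be the sum of $\|\cdot\|$ over the $k$ factors after step $j$. Then $S_{1}=2$. For $j\geqslant2$, the equality in \eqref{eq:len} gives $L_{k+j}\leqslant S_{j-1}$, and so $S_{j}\leqslant2S_{j-1}$. Consequently
\begin{equation}\label{eq:up}
L_{i}\leqslant2^{i-k-1}\qquad\text{for all }i.
\end{equation}

Now let $j\geqslant2$. By \eqref{eq:order}, the factors of $g$ are $w(H_{2j})$, $w(H_{k+j-1})$ and some distinct letters $x_{z}$. If $2j+1<k$, the only feet between those of $z_{2j+1}$ and $z_{2j-2}$ belong to $z_{2j}$ and $z_{2j-1}$, so $x_{z_{0}}$ is not one of these letters. If $2j+1\geqslant k$, it contributes at most $1\leqslant2^{2j+1-k}$. In both cases
\[
\|g\|\geqslant L_{k+j-1}-L_{2j}-2^{2j+1-k}.
\]
Combining this with \eqref{eq:len} and \eqref{eq:up}, we get
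\[
L_{k+j}\geqslant2L_{k+j-1}-\left(1+4+1+\tfrac{1}{8}\right)2^{2j-k}\geqslant2L_{k+j-1}-7\cdot2^{2j-k}.
\]
Divide by $2^{j}$ and sum over $2\leqslant j\leqslant n$. Since $L_{k+1}=1$ and $n=k-6$,
\[
2^{-n}L_{k+n}\geqslant\frac{1}{2}-14\cdot2^{n-k}=\frac{9}{32}.
\]
Thus $L_{k+n}>2^{k-8}$.

Suppose that $H_{k+n}$ has $N$ edges. Its root is not $z_{0}$, and the metric neighborhood of an edge is convex. Hence a thin metric neighborhood of $\widehat{H}_{k+n}$ meets $\rho_{z_{0}}$ in at most $N$ intervals, and its boundary crosses $\rho_{z_{0}}$ at most $2N$ times. Therefore $2N\geqslant L_{k+n}>2^{k-8}$.
\end{proof}

It remains to find a curve for which every simple interpolation through the given subarcs is admissible. We arrange that each forbidden ray avoids the convex hull of the corresponding arc.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the points $z_{i}$ on the unit circle, and choose admissible arcs $\beta_{1},\ldots,\beta_{n}$ in turn. This is possible because the complement of the existing paths and the rays of their roots is connected, and the tips are accessible from it. When a point $z$ is first used as an end, let the arc leave it along a short segment pointing to the origin. We call this the \emph{initial segment} at $z$. After $n$ steps, all indices in \eqref{eq:order} are at least $2n>k$, so every point has been used. The complement of finitely many disjoint polygonal arcs is connected, so the six remaining paths can be joined to form a Jordan polygon.

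Let $z$ be a root just before step $j$. If $z$ is an end of $\beta_{j}$, then it is also a tip, so it is used for the first time. In that case let $\beta_{j,z}$ be the closure of $\beta_{j}$ with the initial segment at $z$ removed. Otherwise let $\beta_{j,z}=\beta_{j}$. The compact set $\beta_{j,z}$ misses $\rho_{z}$. So there are $\theta\in(0,1)$ and $\omega\in(0,\pi/2)$ such that, for all these $j$ and $z$, every point of $\beta_{j,z}$ within angle $\omega$ of $z$ has modulus at most $\theta$. We take $\omega$ smaller than all angles between the $z_{i}$.

Choose $R>1$ with $R\cos\omega<1$. Apply a radial homeomorphism which fixes the closed unit disc pointwise and maps the plane onto the open disc of radius $R$. Let $\gamma$ be the image of the Jordan polygon, and keep the same notation for its parts. Choose $\lambda$ with
\[
\max\{\theta,R\cos\omega\}<\lambda<1
\]
so close to $1$ that each segment $\sigma_{z}=[\lambda z,z]$ lies in the initial segment at $z$. These are the $k$ subarcs of the theorem. By construction,
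\begin{equation}\label{eq:half}
\langle x,z\rangle<\lambda\qquad\text{for }x\in\beta_{j,z},\text{ and for }x\in\sigma_{z'}\text{ with }z'\neq z.
\end{equation}

Consider a simple interpolation of $\gamma$ with a vertex $z^{*}\in\sigma_{z}$ for each $z$. Slide each end $z$ of $\beta_{j}$ along $\sigma_{z}$ to $z^{*}$. This gives a subarc of $\gamma$; let $\beta_{j}^{*}$ be the part of the interpolation inscribed in it. If $z$ is a root just before step $j$, then every point $x\neq z^{*}$ of this subarc satisfies $\langle x,z\rangle<|z^{*}|$. This follows from \eqref{eq:half} and, when $z$ is an end of $\beta_{j}$, from the fact that the subarc leaves $z^{*}$ towards the origin. By convexity the same inequality holds on $\beta_{j}^{*}\setminus\{z^{*}\}$. Hence $\beta_{j}^{*}$ meets $\rho_{z^{*}}$ at most in $z^{*}$. Since the interpolation is simple, $\beta_{1}^{*},\ldots,\beta_{n}^{*}$ are admissible for the points $z_{i}^{*}$, and Lemma \ref{lem:double} applies.
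\end{proof}

\begin{rem}
Taking one of the prescribed points as the starting point of the curve, we obtain \eqref{eq:main} from Theorems \ref{thm:surface} and \ref{thm:lower}. The proof of Theorem \ref{thm:lower} does not use the arcs added to close the polygon, so the same bound holds for non-closed simple curves. The example can be placed, at any small scale, in a plane of any normed space or any manifold of constant curvature. Thus the base $2$ is optimal in every space covered by Theorem \ref{thm:higher}.
\end{rem}

\begin{rem}
Two questions remain. We do not know whether the factor $k+1$ in \eqref{eq:main} can be replaced by a constant. Nor do we know whether a bound independent of the curve holds for every Riemannian metric in dimension at least three. Our reduction to surfaces uses the totally geodesic planes in Lemma \ref{lem:block}, which a general metric does not have.
\end{rem}

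\section{Applications}

We now apply the main results to two particular choices of the partition $\cQ$.

\subsection{The number of points needed for a given mesh size}

The first application is a quantitative form of \cite[Theorems 2.1 and 2.2]{BG}.

\begin{thm}\label{thm:mesh}
Let $l\geqslant0$ be an integer, let $0<\varepsilon\leqslant1/4$, and put $k=l+\lfloor1/\varepsilon\rfloor+1$.

(1) Let $\gamma$ be a non-closed simple curve or a Jordan curve in $\R^{2}$, and let $\tau_{1},\ldots,\tau_{l}\in(0,1)$. There is a partition $\cP$ which is simple for $\gamma$, contains all the $\tau_{i}$, and satisfies
\[
\|\cP\|<\varepsilon,\qquad\#\cP\leqslant3(k+1)2^{k}.
\]
The same holds in the other spaces of Theorems \ref{thm:surface} and \ref{thm:higher}, with the bounds given there. On a manifold we require $\varepsilon$ to be so small that intervals of length $\varepsilon$ have images of diameter less than $\delta$.

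(2) There are a planar Jordan curve and times $\tau_{1},\ldots,\tau_{l}$ such that every simple partition containing these times and satisfying $\|\cP\|<\varepsilon$ has $\#\cP\geqslant2^{l+1/\varepsilon-10}$.
\end{thm}

\begin{proof}
(1) Divide $[0,1]$ into $\lfloor1/\varepsilon\rfloor+1$ equal intervals and add the $\tau_{i}$. This partition has at most $k$ intervals and mesh size less than $\varepsilon$. Apply Theorem \ref{thm:surface} or Theorem \ref{thm:higher}.

(2) Let $h=\lceil1/\varepsilon\rceil-1$, so that $h\geqslant3$ and $h\varepsilon<1$. Take the curve of Theorem \ref{thm:lower} with $l+h$ subarcs. Parametrize it so that $h$ of the subarcs are each traversed in time $\varepsilon$, and prescribe one time on each of the other $l$. A partition as in the statement has a point on every subarc. Hence $\#\cP\geqslant2^{l+h-9}\geqslant2^{l+1/\varepsilon-10}$.
\end{proof}

\subsection{Uniform approximation of curves with finite $p$-variation}

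For a path $x$ in a normed space and $p\geqslant1$, write
\[
\|x\|_{p}=\Bigl(\sup\sum_{i}|x_{t_{i+1}}-x_{t_{i}}|^{p}\Bigr)^{1/p},
\]
the supremum being over all partitions of its time interval. We need two standard facts about a continuous path $\gamma$ with $\|\gamma\|_{p}<\infty$. The function $(s,t)\mapsto\|\gamma|_{[s,t]}\|_{p}^{p}$ is continuous and superadditive \cite[Proposition 5.8]{FV}. Also, $\|\gamma^{\cP}\|_{p}\leqslant\|\gamma\|_{p}$ for every partition $\cP$ \cite[Lemma 1.12]{LCL}.

The proof of Green's formula in \cite{BG} uses simple interpolations which converge in $q$-variation for $q>p$. The next theorem gives a rate in terms of their number of points, uniformly over all curves of a given $p$-variation.

\begin{thm}\label{thm:pvar}
Let $1\leqslant p<q$, and let $\gamma$ be a non-closed simple curve or a Jordan curve with finite $p$-variation in a normed space. For every $k\geqslant3$ there is a partition $\cP$ which is simple for $\gamma$ and satisfies
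\[
\#\cP\leqslant Ck^{4}2^{k},\qquad\|\gamma-\gamma^{\cP}\|_{q}\leqslant2\|\gamma\|_{p}\,k^{\frac{1}{q}-\frac{1}{p}}.
\]
In the plane the first bound can be replaced by $3(k+1)2^{k}$.
\end{thm}

\begin{proof}
The function $t\mapsto\|\gamma|_{[0,t]}\|_{p}^{p}$ is continuous and strictly increasing. Let $\cQ$ divide $[0,1]$ into $k$ intervals on which it has equal increments. By superadditivity, the image of each interval has diameter at most $\|\gamma\|_{p}k^{-1/p}$. Let $\cP$ be the refinement given by Theorem \ref{thm:higher}, or by Theorem \ref{thm:surface} in the plane.

On each interval of $\cQ$, the path $\gamma^{\cP}$ stays in the convex hull of the image of that interval. So $x=\gamma-\gamma^{\cP}$ satisfies $\sup_{t}|x_{t}|\leqslant\|\gamma\|_{p}k^{-1/p}$. It also satisfies $\|x\|_{p}\leqslant2\|\gamma\|_{p}$. Therefore
\[
\|x\|_{q}^{q}\leqslant\bigl(2\sup_{t}|x_{t}|\bigr)^{q-p}\|x\|_{p}^{p}\leqslant(2\|\gamma\|_{p})^{q}\,k^{1-q/p},
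\]
which is the stated estimate.
\end{proof}

\end{document}
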